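# Downlink Interference Reduction with a Few Copies of Each Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cache-aided interference network, $L$ base stations serve $K$ users from a library in which each bit is stored, on average, at $t$ base stations. For $L=K$ large, one copy of each bit gives every user half a degree of freedom (DoF), and full replication gives one DoF. The schemes known to us stay at one half when $t$ is bounded, which leaves open whether a few copies help at all in a large network.

We show that they recover almost everything. For all $L$ and $K$ and almost all channels, $t>1$ copies achieve at least a fraction $1-\frac{1}{2\sqrt{t-1}}$ of the DoF of full cooperation. With a known converse, this shows that large square networks approach full cooperation if and only if $t\to\infty$, however slowly. We also find the exact storage–latency tradeoff under uncoded placement for small $t$. The scheme resembles the two-stage treatment of pilot contamination in massive MIMO.

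## I. Introduction

Base stations (BSs) that hold the same data can cancel each other's interference. Maddah-Ali and Niesen [1] asked how the DoF of an interference network depend on the amount of data stored at the transmitters, and gave a scheme for three transmitters and three receivers.

The two ends of this tradeoff are known. With one copy of each bit, the network is an X network and has $LK/(L+K-1)$ DoF [2], [3]. With the whole library at every BS, it has $\min(L,K)$ DoF. For $L=K$ these values differ by almost a factor of two.

Sengupta, Tandon and Simeone [4] determined the tradeoff between the two ends to within a factor of two. One-shot zero-forcing achieves $\min(t,K)$ DoF [5]. Combinations of caching, zero-forcing and alignment were developed in [6], [7]. For $L=K\to\infty$ and bounded $t$, none of these schemes gives more than $1/2+o(1)$ DoF per user.

Work on coordinated multipoint transmission points the same way. There, each whole message is given to $D$ transmitters. El Gamal, Annapureddy and Veeravalli [8] proved that the DoF per user tend to $1/2$ for $D=2$, and for every fixed $D$ if cooperation is local.

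This raises two questions. Can a number of copies that does not grow with the network beat one half? And how many copies are needed to approach full cooperation? We answer both.

1. For all $L$ and $K$, a fraction $1-\frac1{2\sqrt{t-1}}$ of the full-cooperation DoF is achievable (Theorem 2). For example, 26 copies give 90% in a network of any size.
2. If no bit may have more than $D$ copies, large square networks achieve at least $\sqrt D/(1+\sqrt D)$ DoF per user. Two copies give $3/5$ (Theorem 3).
3. For $L=K\to\infty$, the DoF per user tend to one if and only if $t\to\infty$ (Corollary 1).
4. Under uncoded placement, our scheme is exactly optimal on an initial range of $t$. For $L=K$ this range is $1\le t\le 4/3$ (Theorem 5).

Our scheme resembles Large Scale Fading Precoding and Decoding (LSFP and LSFD), which was introduced by Ashikhmin and Marzetta [9] and developed for the uplink, including a decentralized form, by Adhikary, Ashikhmin and Marzetta [10]. In those works a first stage separates users with different pilots. Users who share a pilot remain coupled through a small known matrix, and a second linear stage undoes this coupling.

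A similar structure arises here algebraically. Each of our "pilots" is reused by many users and belongs to a few BSs, which invert its coupling matrix. The new ingredient is that signals leak only into pilots belonging to a *subset* of these BSs. The same few BSs can therefore cancel the leakage too.

Several ideas are borrowed. Signaling on boxes of monomials is due to Cadambe and Jafar [11], and to Motahari et al. [3] for constant channels. Shomorony and Avestimehr [12] cancel interference by operating on the coefficients of such monomials. The product structure of our pilots resembles the supersymbols of blind alignment [13]. The constellations in the Appendix are close in spirit to those of [14]. The converse argument is that of [4].

*Notation:* $[n]=\{1,\dots,n\}$, logarithms are to base 2, and $0^0=1$.

## II. System Model

There are $L$ single-antenna BSs and $K$ single-antenna users. User $k$ receives

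$$Y_k=\sum_{j=1}^L h_{kj}X_j+w_k,$$

where the noise $w_k\sim\mathcal{CN}(0,1)$ is i.i.d. and each BS has average power at most $P$. The gains $h_{kj}\in\mathbb C$ are constant and known to all nodes. We assume that they are algebraically independent over $\mathbb Q$, which holds for almost every channel. Remark 1 treats frequency-selective channels.

The library has $N\ge K$ independent files $W_1,\dots,W_N$ of $F$ bits each. Communication has two phases, as in [4].

- **Placement.** BS $j$ stores a function $S_{jn}$ of each file $W_n$, with $H(S_{jn})\le tF/L$ and $1\le t\le L$. The placement depends on neither the channel nor the demands. It is *uncoded* if every $S_{jn}$ is a subset of the bits of $W_n$.
- **Delivery.** Each user requests a file. Each BS sends $T$ symbols that depend on its cache, the demands and the channel. For every demand vector, the error probability must vanish as $F\to\infty$.

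Let $\tau(P)$ be the infimum of the achievable ratios $T/F$. Our performance measure is the *normalized delivery time*

$$\delta(t)=\limsup_{P\to\infty}\tau(P)\log P .$$

Thus $1/\delta(t)$ is the DoF per user. We write $\delta_u(t)\ge\delta(t)$ for the same quantity under uncoded placement. Both are nonincreasing in $t$. Both are also convex, because files can be split between two schemes. Full cooperation gives

$$\delta_0=\frac{K}{\min(L,K)} .$$

## III. Pilot Assignment

Fix an integer $q\ge1$. Choose complex numbers $\omega_j$ and $f_{kjc}$, for $j\in[L]$, $k\in[K]$ and $1\le c\le q-1$, that are algebraically independent over the field generated by the channel gains. Define $f_{kj0}$ by

$$h_{kj}=\sum_{c=0}^{q-1}f_{kjc}\,\omega_j^{\,c}. \tag{1}$$

Replacing each $h_{kj}$ by $f_{kj0}$ is an invertible polynomial change of variables. Hence all the $f_{kjc}$ and $\omega_j$ together are algebraically independent, and we may treat them as indeterminates.

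Put $\zeta_j=\omega_j^{\,q}$. Let $\mathcal S$ be the ring of integer polynomials in the $e=KLq+L$ variables $f_{kjc}$ and $\zeta_j$, and let $\mathbb K$ be its field of fractions. The *pilots* are the monomials

$$\omega^{a}=\omega_1^{a_1}\cdots\omega_L^{a_L},\qquad a\in\{0,\dots,q-1\}^L .$$

They are linearly independent over $\mathbb K$. Every integer polynomial in the $f_{kjc}$ and $\omega_j$ is a combination of pilots with coefficients in $\mathcal S$. For a $\mathbb K$-linear combination $y$ of pilots, we write $[y]_a$ for the coefficient of $\omega^a$.

The *owners* of pilot $a$ are the BSs in

$$\mathcal B(a)=\{j:\ a_j=0\}.$$

A given set of $\ell$ BSs is the owner set of $(q-1)^{L-\ell}$ pilots. So the number of pilots with exactly $\ell$ owners is

$$n_\ell=\binom L\ell (q-1)^{L-\ell}.$$

Suppose that an owner $j\in\mathcal B(a)$ transmits $\omega^a\omega_j^{\,b}$, where $0\le b\le q-1$. By (1), user $k$ receives

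$$h_{kj}\,\omega^a\omega_j^{\,b}=\underbrace{G_{k,(j,b)}\,\omega^a}_{\text{term on pilot }a}+\underbrace{\sum_{c=1}^{q-1}s_c\,\omega^a\omega_j^{\,c}}_{\text{leakage}}, \tag{2}$$

where the $s_c$ lie in $\mathcal S$ and

$$G_{k,(j,0)}=f_{kj0},\qquad G_{k,(j,b)}=\zeta_j f_{kj,q-b}\quad(1\le b\le q-1).$$

Two properties of (2) drive the scheme.

- **Each owner acts on its pilot as $q$ separate antennas.** Distinct entries of the $K\times Lq$ matrix $\mathbf G$ involve distinct variables $f_{kjc}$, so every square submatrix is nonsingular over $\mathbb K$. The matrix $\mathbf G$ is the same for all pilots, and plays the role of the large scale fading matrix in [10].
- **Leakage goes only to pilots with fewer owners.** Every pilot in the leakage term has owner set $\mathcal B(a)\setminus\{j\}$.

## IV. Two-Stage Precoding

Fix $D\in[L]$, with $D=L$ if $q=1$. For each pilot $a$ with $1\le|\mathcal B(a)|\le D$, choose a set of users $\mathcal U(a)$ with

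$$|\mathcal U(a)|=\min\{q|\mathcal B(a)|,\,K\}.$$

We call the pair $(k,a)$ *served* if $a$ is such a pilot and $k\in\mathcal U(a)$. The users in $\mathcal U(a)$ share pilot $a$ and contaminate one another through $\mathbf G$. The second stage removes this contamination together with the leakage.

**Lemma 1.** *For every served pair $(k,a)$ there is a precoder $\mathbf v^{(k,a)}=(v_1,\dots,v_L)$, whose entries are $\mathbb K$-linear combinations of pilots, such that the signals $y_{k'}=\sum_j h_{k'j}v_j$ satisfy:*

1. *$v_j=0$ for $j\notin\mathcal B(a)$;*
2. *for every user $k'$, $[y_{k'}]_{a'}=0$ unless $\mathcal B(a')\subseteq\mathcal B(a)$;*
3. *for every served pair $(k',a')$, $[y_{k'}]_{a'}$ equals $1$ if $(k',a')=(k,a)$ and $0$ otherwise.*

*Proof.* We use induction on $|\mathcal B(a)|$. Consider the submatrix of $\mathbf G$ with rows $\mathcal U(a)$ and columns $(j,b)$, $j\in\mathcal B(a)$. It has at least as many columns as rows, so it has full row rank. Choose $\alpha_{jb}\in\mathbb K$ such that

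$$\sum_{j\in\mathcal B(a)}\sum_{b=0}^{q-1}G_{k',(j,b)}\,\alpha_{jb}=\mathbf 1\{k'=k\}\qquad\text{for all }k'\in\mathcal U(a). \tag{3}$$

Let $u_j=\omega^a\sum_b\alpha_{jb}\omega_j^{\,b}$ for $j\in\mathcal B(a)$, and $u_j=0$ otherwise. Let $r_{k'}=\sum_jh_{k'j}u_j$.

By (2), $r_{k'}$ involves only pilot $a$ and pilots $a'$ with $\mathcal B(a')\subsetneq\mathcal B(a)$. Define

$$\mathbf v^{(k,a)}=\mathbf u-\sum_{\substack{(k',a')\text{ served}\\ \mathcal B(a')\subsetneq\mathcal B(a)}}[r_{k'}]_{a'}\;\mathbf v^{(k',a')}. \tag{4}$$

If $|\mathcal B(a)|=1$, the sum is empty. Otherwise its precoders exist by induction.

Properties 1 and 2 hold for every term of (4), and hence for $\mathbf v^{(k,a)}$. By the inductive property 3, each subtracted term changes exactly one served coefficient and sets it to zero. The served coefficients on pilot $a$ are therefore unchanged and are given by (3). All other served coefficients vanish. ∎

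Equation (3) is the zero-forcing rule of [9], applied by the owners alone. Equation (4) shows that they need no help from other BSs.

Choose a nonzero $\Delta\in\mathcal S$ that clears the denominators of all the precoders, and fix an integer $J\ge1$.

**Two-Stage Precoding**

1. Each served pair $(k,a)$ is given $J^e$ integer data symbols for user $k$. They are the coefficients of a polynomial $c_{k,a}\in\mathcal S$ of degree less than $J$ in each variable.
2. BS $j$ forms
$$X_j=\sum_{(k,a)\text{ served}}c_{k,a}\,\Delta\,v^{(k,a)}_j .$$
By property 1, it needs only the data of the pilots that it owns.
3. User $k$ recovers the integer coefficients of its noiseless signal $y_k=\sum_jh_{kj}X_j$, as described in Lemma 2 below.
4. For each served pair $(k,a)$, user $k$ reads off $[y_k]_a=\Delta c_{k,a}$, which holds by property 3, and divides by $\Delta$.

**End of protocol.**

By property 2, $y_k$ involves only pilots with at most $D$ owners. Their coefficients have degree less than $J+g$ in each variable of $\mathcal S$, where $g$ does not depend on $J$. Hence every $y_k$ is an integer combination of a fixed set of

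$$n=(J+g)^e\sum_{\ell=0}^D n_\ell \tag{5}$$

monomials. The next lemma turns this count into a rate.

**Lemma 2.** *For every $\varepsilon>0$ and all sufficiently large $P$, each data symbol of the protocol can carry an independent message at rate $(1/n-\varepsilon)\log P$ per channel use. BS $j$ needs only the messages attached to the pilots that it owns.*

*Proof.* See Appendix A. ∎

**Theorem 1.** *Let $m_\ell=n_\ell\min(q\ell,K)$, and define*

$$t_{q,D}=\frac{\sum_{\ell=1}^D\ell\,m_\ell}{\sum_{\ell=1}^Dm_\ell},\qquad \delta_{q,D}=\frac{K\sum_{\ell=0}^Dn_\ell}{\sum_{\ell=1}^Dm_\ell}. \tag{6}$$

*Then $\delta_u(t_{q,D})\le\delta_{q,D}$. The placement that achieves this stores no bit at more than $D$ BSs.*

*Proof.* Split each file into subfiles indexed by the sets $\mathcal B\subseteq[L]$ with $1\le|\mathcal B|\le D$. For $|\mathcal B|=\ell$, make the size of the subfile proportional to $(q-1)^{L-\ell}\min(q\ell,K)$, and store it at the BSs in $\mathcal B$. The average number of copies of a bit is $t_{q,D}$. By symmetry, each BS stores a fraction $t_{q,D}/L$ of each file.

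For delivery, time-share equally among $K$ versions of the protocol, obtained by shifting all the sets $\mathcal U(a)$ cyclically. Take $g$ large enough for all $K$ versions. Each user is then served on pilot $a$ in exactly $|\mathcal U(a)|$ versions.

Over the $K$ versions, each user therefore has $J^e(q-1)^{L-\ell}\min(q\ell,K)$ symbols on the pilots whose owner set is a given $\mathcal B$ of size $\ell$. Use these symbols to send subfile $\mathcal B$ of the requested file. The numbers of symbols are proportional to the subfile sizes, so all subfiles finish together.

By Lemma 2, each user obtains $J^e\sum_\ell m_\ell/(Kn)$ DoF. Substitute (5) and let $J\to\infty$. ∎

For $K\ge2$, the choice $q=K$, $D=1$ gives $t=1$ and $\delta=(L+K-1)/L$, the X network value. The choice $q=1$ gives full cooperation.

## V. Optimization of the Pilot Reuse

A typical pilot has about $L/q$ owners, and each owner acts as $q$ antennas. So a typical pilot has about $L$ effective antennas, whatever the value of $q$. Only the fluctuation in the number of owners causes a loss. We now choose $q$ to match the storage budget.

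**Theorem 2.** *For all $L$ and $K$ and all $1<t\le L$,*

$$\frac{\delta_0}{\delta(t)}\ \ge\ \frac{\delta_0}{\delta_u(t)}\ \ge\ 1-\frac1{2\sqrt{t-1}} .$$

*Proof.* Let $M=\min(L,K)$. We use $M$ BSs at a time. If $L>M$, split each file equally among all $M$-subsets of the BSs and treat the parts one after another. This keeps the average number of copies and spreads the storage evenly.

Apply Theorem 1 to $M$ BSs, with

$$D=M,\qquad q=\max\Big\{1,\Big\lceil\frac{M-1}{t-1}\Big\rceil\Big\}.$$

The numbers $n_\ell/q^M$ are the probabilities of a variable $B\sim\mathrm{Bin}(M,1/q)$. So (6) becomes

$$t_{q,M}=\frac{\mathbb E[B\min(qB,K)]}{\mathbb E[\min(qB,K)]},\qquad \frac K{\delta_{q,M}}=\mathbb E[\min(qB,K)] .$$

We first check the storage. Let $B^*$ have the size-biased law of $B$, so that $B^*-1\sim\mathrm{Bin}(M-1,1/q)$. The function $\phi(b)=\min(q,K/b)$ is nonincreasing, so $B^*$ and $\phi(B^*)$ have nonpositive covariance. Therefore

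$$t_{q,M}=\frac{\mathbb E[B^*\phi(B^*)]}{\mathbb E[\phi(B^*)]}\le\mathbb E[B^*]=1+\frac{M-1}q\le t .$$

Next, $qB$ has mean $M$ and variance $M(q-1)$, and $q-1\le M/(t-1)$. Hence

$$\mathbb E[\min(qB,K)]\ge\mathbb E[\min(qB,M)]=M-\tfrac12\,\mathbb E|qB-M|\ge M-\frac{M}{2\sqrt{t-1}} .$$

Dividing by $M$ gives the claim. ∎

## VI. Clusters of Bounded Size

Theorem 2 limits the average number of copies. We now require that *every* bit be known to at most $D$ BSs. Define

$$r_i=\prod_{s=0}^{i-1}\Big(1-\frac sD\Big),\qquad Q(D)=\sum_{i=1}^D r_i .$$

The function $Q$ is Ramanujan's $Q$-function.

**Theorem 3.** *Fix $D$ and let $L=K\to\infty$. With at most $D$ copies of each bit, the achievable DoF per user are asymptotically at least*

$$\frac{Q(D)}{1+Q(D)}\ \ge\ \frac{\sqrt D}{1+\sqrt D}.$$

*Proof.* Take $q=\lfloor K/D\rfloor$ in Theorem 1. Then $\min(q\ell,K)=q\ell$ for $\ell\le D$. Moreover $q/K\to1/D$ and $n_\ell/n_0\to p_\ell=D^\ell/\ell!$.

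Since $\ell p_\ell/D=p_{\ell-1}$ and $p_{D-i}/p_D=r_i$, we obtain

$$\frac1{\delta_{q,D}}\ \to\ \frac{\sum_{\ell=0}^{D-1}p_\ell}{\sum_{\ell=0}^{D}p_\ell}=\frac{Q(D)}{1+Q(D)} .$$

It remains to show that $Q(D)\ge\sqrt D$. We have $r_i=0$ for $i>D$. We also have $r_ir_j\ge r_{i+j-1}$ and $s\,r_s=D(r_s-r_{s+1})$. Thus

$$Q(D)^2\ge\sum_{i,j\ge1}r_{i+j-1}=\sum_{s\ge1}s\,r_s=D. \qquad∎$$

For $D=1,2,3$ the theorem gives $1/2$, $3/5$ and $17/26$. The value $3/5$ does not contradict the limit $1/2$ proved in [8] for $D=2$. There, a whole message goes to one pair of BSs. Here, different parts of a message go to different pairs.

**Remark 1 (Parallel tones and the uplink).** Suppose that there are $n$ tones, with $n$ as in (5), whose channel matrices are drawn independently from a density. On each tone, draw the auxiliary numbers of Section III independently from a density, and transmit the value of $X_j$ on that tone.

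The $n\times n$ matrix of the values of the $n$ monomials is almost surely nonsingular, because its determinant is a nonzero polynomial. Each user can then find its coefficients by matrix inversion. So the protocol works with complex symbols and purely linear processing, and each symbol has one DoF per $n$ tones.

Transposing this linear scheme gives an uplink scheme with the same DoF, in which each stream is decoded by combining the outputs of at most $D$ BSs. This is a counterpart of the decentralized LSFD of [10], with clusters that vary from stream to stream.

## VII. Converse and Optimality

Inequality (7) below is due to [4]. Inequality (8) specializes the same argument to uncoded placement; see [6] for related bounds. We include the proof for completeness.

**Theorem 4.** *For every integer $1\le\ell\le\min(L,K)$,*

$$\delta(t)\ge\frac{K-(K-\ell)(L-\ell)\,t/L}{\ell}. \tag{7}$$

*Moreover, for $L\ge2$,*

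$$\delta_u(t)\ge1+\frac{(K-1)(2-t)}{L}. \tag{8}$$

*Proof.* See Appendix B. ∎

Taking $\ell=\min(L,K)$ in (7) gives $\delta(t)\ge\delta_0$. For square networks, Theorems 2 and 4 together determine when this bound is approached.

**Corollary 1.** *Along any sequence of networks with $t\to\infty$, we have $\delta(t)/\delta_0\to1$. If $L=K\to\infty$ and $t>5/4$ is fixed, then*

$$1+\frac1{4t}\ \le\ \liminf\delta(t)\ \le\ \limsup\delta(t)\ \le\ 1+\frac1{2\sqrt{t-1}-1}.$$

*Consequently, for $L=K\to\infty$, we have $\delta(t)\to1$ if and only if $t\to\infty$.*

*Proof.* The first claim and the upper bound follow from Theorem 2. For the lower bound, let $\ell/K\to\sqrt{1-1/t}$ in (7). This gives

$$\liminf\delta(t)\ge2t-2\sqrt{t^2-t}=\frac{2}{1+\sqrt{1-1/t}}\ge1+\frac1{4t}. \tag{9}$$

The last claim follows because $\delta$ is nonincreasing in $t$. ∎

For small $t$, the scheme is exactly optimal at every network size.

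**Theorem 5.** *For $L,K\ge2$ and $1\le t\le1+\frac{L-1}{2K+L-3}$,*

$$\delta_u(t)=1+\frac{(K-1)(2-t)}{L}.$$

*Proof.* Take $q=K$, so that $m_\ell=Kn_\ell$ for $\ell\ge1$ and $n_0=(K-1)n_1/L$. For $D=1$, (6) gives $t=1$ and $\delta=1+(K-1)/L$. For $D=2$, it gives

$$t_{K,2}=2-\frac{n_1}{n_1+n_2}=1+\frac{L-1}{2K+L-3},$$

$$\delta_{K,2}=1+\frac{n_0}{n_1+n_2}=1+\frac{(K-1)(2-t_{K,2})}{L}.$$

Both points lie on the line (8). By convexity, the segment between them is achievable. ∎

## VIII. Numerical Results

The table evaluates (6) in the limit $L=K\to\infty$, with $q=\lfloor K/\lambda\rfloor$. The lower bound is the value $2t-2\sqrt{t^2-t}$ from (9), and it also covers coded placement.

| $\lambda$ | $D$ | Copies $t$ | Earlier schemes | Theorem 1 | Lower bound |
|---|---|---|---|---|---|
| 1 | 1 | 1 | 2 | 2 | 2 |
| 1 | 2 | 1.33 | 2 | 1.67 | 1.33 |
| 1 | $L$ | 1.58 | 2 | 1.58 | 1.24 |
| 2 | $L$ | 2.56 | 2 | 1.37 | 1.12 |
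| 4 | $L$ | 4.54 | 2 | 1.24 | 1.06 |
| 10 | $L$ | 10.52 | 2 | 1.14 | 1.02 |

By Theorem 5, the second row is optimal among uncoded placements.

There is a gain in small networks too. For $L=K=3$ and $t=4/3$, the scheme of [1] with memory sharing gives a total of $2$ DoF. Theorem 5 gives $27/13$, and shows that no uncoded placement does better.

## IX. Conclusion

The number of copies needed to approach full cooperation depends only on the loss one accepts, and not on the size of the network. We obtained this from a two-stage precoder that resembles LSFP and LSFD. The owners of each pilot invert its contamination matrix, and the nested structure of the owner sets lets them cancel the leakage as well.

Three limitations remain. First, in large square networks the excess delivery time lies between the orders $1/t$ and $1/\sqrt t$, and we have not determined its exact order. Second, our scheme splits messages, so it does not decide the question of [8] for unsplit messages and $D\ge3$. Third, like other asymptotic alignment schemes and unlike LSFD itself, it needs exact channel knowledge and a very high SNR or very many tones.

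## X. Appendix

### A. Proof of Lemma 2

Restrict the data symbols to $\{-A,\dots,A\}$. The $n$ coefficients of each $y_k$ are then integers of absolute value at most $\kappa A$, where the integer $\kappa$ does not depend on $A$.

Let $\mathcal Y\subset\mathbb C$ be the set of combinations of the $n$ monomials with integer coefficients of absolute value at most $2\kappa A$. It contains all differences of noiseless received values. By algebraic independence, distinct coefficient vectors give distinct numbers. Hence

$$|\mathcal Y|=\Gamma:=(4\kappa A+1)^n .$$

Let $\gamma>0$ be the smallest modulus of a nonzero element of $\mathcal Y$.

We superpose $R$ instances of the protocol. Draw $\boldsymbol\theta\sim\mathcal{CN}(\mathbf 0,\mathbf I_R)$ and put $\eta=\gamma\,\Gamma^{-R/2}/2$. For each nonzero $\mathbf d\in\mathcal Y^R$, the sum $\sum_i\theta_id_i$ is complex Gaussian with variance at least $\gamma^2$. Thus

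$$\Pr\Big(\Big|\sum_i\theta_id_i\Big|\le\eta\Big)\le\frac{\eta^2}{\gamma^2}=\frac{\Gamma^{-R}}4 .$$

The union of these events has probability at most $1/4$. By Markov's inequality, $\Pr(\|\boldsymbol\theta\|^2>2R)\le1/2$. We can therefore fix a $\boldsymbol\theta$ for which none of these events occurs.

In one channel use, BS $j$ sends

$$\frac R\eta\sum_{i=1}^R\theta_iX_j^{(i)},$$

where $X_j^{(i)}$ is its signal in instance $i$. The power is at most $P_R=C_AR^4\Gamma^R$, where $C_A$ does not depend on $R$.

At each user, distinct coefficient tuples give noiseless points more than $R$ apart. So the user recovers all coefficients of all $R$ instances, and hence its own data, unless $|w_k|\ge R/2$. This event has probability $\epsilon_R=\exp(-R^2/4)$. It is independent across channel uses and does not depend on the data.

Each symbol position of the protocol now carries one letter per channel use from an alphabet of size $(2A+1)^R$. Protect each position separately with an outer code of relative distance $3\epsilon_R$. By the law of large numbers, the error probability vanishes with the block length. By the Gilbert–Varshamov bound, the relative rate of this code can tend to one as $R\to\infty$. Each outer codeword depends on a single message, so no BS needs further data.

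The rate of each position, divided by $\log P_R$, therefore tends to

$$\frac{\log(2A+1)}{n\log(4\kappa A+1)}\qquad(R\to\infty).$$

Since $\log P_{R+1}/\log P_R\to1$, the same limit holds along all powers $P$. It tends to $1/n$ as $A\to\infty$. ∎

### B. Proof of Theorem 4

Let user $k$ request $W_k$, and condition throughout on $W_{K+1},\dots,W_N$. Fix a set $\mathcal C$ of $\ell$ BSs. We use the following notation:

- $W=(W_1,\dots,W_K)$ and $W'=(W_1,\dots,W_\ell)$;
- $Y$ denotes the outputs of users $1,\dots,\ell$ over the block, and $Y'$ those of the other users;
- $S=(S_{jn}:\ j\notin\mathcal C,\ \ell<n\le K)$.

Below, $c$ denotes constants that depend only on the channel, and $P\ge1$. By the chain rule,

$$KF\le I(W;Y)+H(W'\mid Y)+H(S)+H(W\mid Y,W',S).$$

The first term is at most $T(\ell\log P+c)$. The second is $o(F)$ by Fano's inequality.

For the last term, note that $(W',S)$ determines the caches of all BSs outside $\mathcal C$, and hence their signals. The $\ell\times\ell$ channel matrix from $\mathcal C$ to users $1,\dots,\ell$ is invertible. So $Y'$ equals a function of $(Y,W',S)$ plus Gaussian noise whose covariance per channel use depends only on the channel. It follows that $I(W;Y'\mid Y,W',S)\le cT$.

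Fano's inequality also gives $H(W\mid Y,Y')=o(F)$. Altogether,

$$KF\le T(\ell\log P+c)+H(S)+o(F). \tag{10}$$

The cache constraint gives $H(S)\le(K-\ell)(L-\ell)\,tF/L$. Substituting this in (10) and letting $F\to\infty$ and then $P\to\infty$ proves (7).

Now suppose that the placement is uncoded, and take $\mathcal C=\{j\}$. For a given file, let $\pi_0$ and $\pi_1$ be the fractions of its bits stored at no BS and at exactly one BS. The cache constraint gives $\pi_1+2(1-\pi_0-\pi_1)\le t$, that is, $2\pi_0+\pi_1\ge2-t$.

Averaged over $j$, the fraction of the file stored at no BS other than $j$ is $\pi_0+\pi_1/L$. For $L\ge2$ this is at least $(2-t)/L$. Hence the average of $H(S)$ over $j$ is at most

$$(K-1)\Big(1-\frac{2-t}L\Big)F .$$

Averaging (10) over $j$ and taking the same limits proves (8). ∎
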